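\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ouz}{\overline{u}_0}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title{Optimal relaxation and the limits of well-posedness\\ in a Keller-Segel-consumption system\\ with signal-dependent motilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
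\maketitle

\begin{abstract}
\noindent
The no-flux problem for
\[
 u_t=\Del\big(u\phi(v)\big),\qquad v_t=\Del v-uv \tag{$\star$}
\]
is considered in smoothly bounded domains $\Om\subset\R^n$, $n\ge1$, for continuous $\phi>0$, a measure $u_0$ and $v_0\in L^\infty(\Om)$. It is shown that every very weak solution satisfies $u\in L^p_{loc}(\bom\times(0,\infty))$ for all $p<\infty$ and stabilizes. If $\phi$ is Dini continuous, then $\|u(\cdot,t)\|_{L^\infty}$ is comparable to $\|e^{t\Del}u_0\|_{L^\infty}$ for all $t>0$, with constants independent of $u_0$. The Dini condition is sharp: each modulus of continuity violating it admits a nonincreasing $\phi$ for which smooth data lead to blow-up in finite time.

For regular $\phi$, solutions are unique if $n=1$, if $n\ge2$ and $u_0\in L^{n/2}(\Om)$, and for arbitrary measures if $v_0$ is small. In contrast, for $n\ge2$ there are smooth $\phi$ such that a Dirac mass ($n=2$), or a function lying in $L^p(\Om)$ for all $p<\frac n2$ ($n\ge3$), generates a continuum of solutions.
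\end{abstract}

\section{Introduction}
Cells which adapt their motility only to the signal concentration $v$ at their own position have a density $u$ governed by $u_t=\Del(u\phi(v))$ (\cite{KS}, \cite{fu}). If the cells produce the signal, this mechanism can cause blow-up in infinite time (\cite{FS}). Here we deal with signals that are consumed, that is, with
\begin{equation}\label{0}
\left\{\begin{array}{ll}
 u_t=\Del\big(u\phi(v)\big), & x\in\Om,\ t>0,\\[1mm]
 v_t=\Del v-uv, & x\in\Om,\ t>0,\\[1mm]
 \na\big(u\phi(v)\big)\cdot\nu=\na v\cdot\nu=0,\qquad & x\in\partial\Om,\ t>0,\\[1mm]
 u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
\end{array}\right.
\end{equation}
in a bounded domain $\Om\subset\R^n$ with smooth boundary. Under the assumptions
\begin{equation}\label{phi}
 \phi\in C^0([0,\infty)),\qquad \phi>0\ \mbox{ on }[0,\infty),
\end{equation}
and
\begin{equation}\label{init}
 0\le u_0\in(C^0(\bom))^\star,\quad u_0\neq0,\qquad 0\le v_0\in L^\infty(\Om),
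\end{equation}
Li and Winkler \cite[Theorem 1.1]{LW} constructed a global very weak solution with $u\in L^2_{loc}(\bom\times(0,\infty))$. For $n\le3$ and $\phi\in C^1$ they also proved its stabilization in $(W^{1,2}(\Om))^\star\times L^\infty(\Om)$ outside a null set of times. Lauren\c{c}ot \cite{Lau} obtained stabilization in all dimensions, again for $\phi\in C^1$, with $v$ converging in $W^{1,2}(\Om)$. Classical solutions are known for small regular data (\cite{LZ}). For $\phi\in C^3$ and Lipschitz data of any size they exist when $n\le2$, and solutions are eventually smooth when $n=3$ (\cite{LW2}).

For neighboring systems, global regularity for smooth data has recently been established in higher dimensions. We refer to \cite{BDD} for the triangular Shigesada-Kawasaki-Teramoto system with $n\le4$, to \cite{BGZ} for the two-species system in any dimension, and to \cite{SWY} for the classical chemotaxis-consumption model. These works concern smooth nonlinearities and regular data. They leave open how far the relaxation found in \cite{LW} really goes under (\ref{phi}) and (\ref{init}), and whether the data determine the solution.

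\head{Main results.}
We address these two questions for arbitrary $n\ge1$ and $\Om$. Our statements apply to \emph{all} very weak solutions in the sense of \cite{LW} (Definition \ref{dw}), however they have been obtained.

We write $S_t=e^{t\Del}$ for the Neumann heat semigroup, $\|\cdot\|_p$ for the norm in $L^p(\Om)$, and $\ouz:=u_0(\bom)/|\Om|$. A \emph{modulus} is a continuous, concave and nondecreasing function $\om$ on $[0,\infty)$ with $\om(0)=0$. We call $\phi$ \emph{Dini continuous} if on each bounded interval $|\phi(\xi)-\phi(\xi')|\le\om(|\xi-\xi'|)$ with a modulus fulfilling
\begin{equation}\label{dini}
 \int_0^1\frac{\om(\sig)}{\sig}\,d\sig<\infty .
\end{equation}
H\"older and Lipschitz continuity of $\phi$ are likewise understood on bounded intervals.

\begin{theo}\label{T1}
Assume (\ref{phi}) and (\ref{init}). Then every global very weak solution of (\ref{0}) satisfies
\begin{equation}\label{reg}
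 u\in L^p_{loc}(\bom\times(0,\infty))\quad\mbox{and}\quad v\in W^{2,1}_{p,loc}(\bom\times(0,\infty))\qquad\mbox{for all }p<\infty .
\end{equation}
If $\phi$ is Dini continuous, then $u\in C^0(\bom\times(0,\infty))$, and for each $M>0$ there is $C=C(\Om,\phi,M)$ such that whenever $\|v_0\|_\infty\le M$,
\begin{equation}\label{sharp}
 \frac1C\,\|S_tu_0\|_\infty\le\|u(\cdot,t)\|_\infty\le C\,\|S_tu_0\|_\infty\qquad\mbox{for all }t>0.
\end{equation}
If $\phi\in C^\infty([0,\infty))$, then $u$ and $v$ belong to $C^\infty(\bom\times(0,\infty))$.
\end{theo}

\noindent{\bf Remark.}\quad The constant in (\ref{sharp}) does not depend on the mass. In particular, the linear estimates $\|u(\cdot,t)\|_\infty\le C(1+t^{-n/2})\,u_0(\bom)$ and $\|u(\cdot,t)\|_\infty\le C\|u_0\|_\infty$ hold for $u_0$ of any size.

\medskip
Stabilization needs neither a restriction on $n$ nor any smoothness of $\phi$.

\begin{theo}\label{T2}
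Assume (\ref{phi}) and (\ref{init}). Then for every global very weak solution of (\ref{0}), all $p\in[1,\infty)$ and all $\kappa<\ouz$,
\[
 u(\cdot,t)\to\ouz\ \mbox{ in }(W^{1,1}(\Om))^\star,\qquad \int_t^{t+1}\!\!\io|u-\ouz|^p\to0\qquad\mbox{and}\qquad e^{\kappa t}\|v(\cdot,t)\|_\infty\to0
\]
as $t\to\infty$. If $\phi$ is Dini continuous, then $u(\cdot,t)\to\ouz$ in $L^\infty(\Om)$. If $\phi$ is H\"older continuous, then this convergence is exponentially fast, and $e^{\ouz t}\|v(\cdot,t)\|_\infty$ is bounded.
\end{theo}

Theorem \ref{T1} is optimal in two respects: (\ref{reg}) fails for $p=\infty$, and (\ref{dini}) cannot be replaced by any weaker condition on the modulus.

\begin{theo}\label{T3}
Let $\om$ be a modulus violating (\ref{dini}), and let $u_0\equiv1$. Then there is a nonnegative $v_0\in C_0^\infty(\Om)$ with the following property. If
\begin{equation}\label{bad}
 \phi(\xi)=\frac1{2n}+\eps\,\om\big((1-\xi)_+\big),\qquad\xi\ge0,
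\end{equation}
with sufficiently small $\eps>0$, then for every global very weak solution of (\ref{0}) there is $(x_*,t_*)\in\Om\times(0,\infty)$ such that
\[
 r^{-n-2}\int_{t_*-r^2}^{t_*}\int_{B_r(x_*)}u\ \to\ \infty\qquad\mbox{as }r\searrow0 .
\]
\end{theo}

As to uniqueness, it suffices that one of the two initial components is moderate.

\begin{theo}\label{T4}
Assume (\ref{phi}) and (\ref{init}). Then (\ref{0}) has exactly one global very weak solution in each of the following cases.
\begin{itemize}
\item[i)] $\phi$ is Lipschitz continuous, $\|v_0\|_\infty\le M$, and with a certain $\eta=\eta(\Om,\phi,M)>0$,
\begin{equation}\label{morrey}
 \limsup_{r\searrow0}\ \sup_{x\in\bom}\ r^{2-n}\,u_0\big(B_r(x)\cap\bom\big)<\eta .
\end{equation}
\item[ii)] $\phi\in C^3([0,\infty))$ and $\|v_0\|_\infty\le\eta$, with a certain $\eta>0$ depending only on $\phi$.
\end{itemize}
\end{theo}

Condition (\ref{morrey}) always holds if $n=1$. For $n=2$ it only restricts the size of the atoms of $u_0$, and for $n\ge3$ it is satisfied by every $u_0\in L^{n/2}(\Om)$. Our last result shows that it cannot be dropped, and that the exponent $\frac n2$ cannot be lowered.

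\begin{theo}\label{T5}
Let $n\ge2$ and $\mu>0$. Then there is a positive nondecreasing $\phi\in C^\infty([0,\infty))$ such that for every $\Om$ and every $x_0\in\Om$, the problem (\ref{0}) with
\[
 v_0\equiv1,\qquad u_0=\mu\,\del_{x_0}\ \mbox{ if }n=2,\qquad u_0=\mu\,|x-x_0|^{-2}\ \mbox{ if }n\ge3,
\]
has a continuum of global very weak solutions, all smooth in $\bom\times(0,\infty)$.
\end{theo}

\noindent{\bf Remark.}\quad We do not know whether such nonuniqueness can occur for decreasing $\phi$. Uniqueness for $\phi$ which are not Lipschitz continuous is also left open.

\head{Main ideas.}
A time primitive $w$ of $u\phi(v)$ solves a nondivergence equation and increases in time, so that it can be compared with solutions of heat equations. This idea is taken from \cite{FMT} and \cite{BDD}. We use it in a dual form which applies directly to very weak solutions (Lemma \ref{L31}). A hole-filling argument then yields a Morrey bound for $u$, closely related to the H\"older estimate for $w$ in \cite{BDD}, and hence H\"older continuity of $v$. The independence of (\ref{sharp}) from the mass comes from consumption: $\phi(v)$ can differ substantially from $\phi(0)$ only where $u$ is controlled by $uv$, and the heat potential of $uv$ never exceeds $\|v_0\|_\infty$ (Lemma \ref{L36}).

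The role of the Dini condition for linear equations with prescribed coefficients is well known (\cite{DEK}, \cite{EM}). In Theorem \ref{T3} the solution itself has to generate a harmful coefficient. This happens at the moment when $\max v$ passes the value $1$, where the region of low motility shrinks to a point and collects cells. The main task is to show that these cells do not flatten the maximum of $v$.

Theorem \ref{T4} i) combines Hardy's inequality with the perturbation of $L^2$ maximal regularity from \cite{CDF}. Part ii) rests on rewriting $(\phi(v)-\phi(0))u$ in terms of $v$ alone. Deriving nonuniqueness from forward self-similar solutions follows the program of \cite{JS}; see \cite{LP} for a Keller-Segel system and \cite{ABC} for gluing into bounded domains. Here no spectral information is needed, because two profiles with the same initial trace can be found by ODE arguments.

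\section{Preliminaries}
We adopt the solution concept of \cite[Definition 2.1]{LW}.

\begin{defi}\label{dw}
A \emph{global very weak solution} of (\ref{0}) is a pair of nonnegative functions
\[
 u\in C^0_{w-\star}([0,\infty);(C^0(\bom))^\star)\cap L^1_{loc}(\bom\times(0,\infty)),\qquad v\in C^0_{w-\star}([0,\infty);L^\infty(\Om))
\]
which equals $(u_0,v_0)$ at $t=0$ and satisfies
\[
 \int_0^\infty\!\!\io u\big(\psi_t+\phi(v)\Del\psi\big)=0\qquad\mbox{and}\qquad\int_0^\infty\!\!\io v\big(\psi_t+\Del\psi-u\psi\big)=0
\]
for all $\psi\in C_0^\infty(\bom\times(0,\infty))$ with $\partial_\nu\psi=0$ on $\partial\Om$. Here $C^0_{w-\star}$ denotes weak-$\star$ continuity.
\end{defi}

From now on, ``solution'' has this meaning. By \cite[Theorem 1.1]{LW}, a solution exists whenever (\ref{phi}) and (\ref{init}) hold. We write $u(t)=u(\cdot,t)$, fix $M\ge\|v_0\|_\infty$ and numbers $0<\lam\le1\le\Lam$ with $\lam\le\phi\le\Lam$ on $[0,M]$, and put
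\[
 a:=\phi(v),\qquad m:=u_0(\bom),\qquad N(t):=\|S_tu_0\|_\infty .
\]

Two groups of linear results will be used. Firstly, the kernel $G$ of $S_t$ satisfies
\begin{equation}\label{gauss}
 G\ge\frac{e^{-c|x-y|^2/t}}{c\min\{t,1\}^{n/2}},\qquad G+\sqrt t\,|\na_xG|+t|G_t|\le\frac{c\,e^{-|x-y|^2/(ct)}}{\min\{t,1\}^{n/2}}
\end{equation}
for all $x,y\in\bom$ and $t>0$, with some $c=c(\Om)>1$. For bounded $t$ see \cite{GSC} and \cite{EI}; for large $t$ this follows from the spectral gap. With $k:=2c^2$ we infer that
\begin{equation}\label{K}
 \Big(1+\frac{|x-y|^2}{s}\Big)\big(G+\sqrt s\,|\na_xG|+s|G_t|\big)(x,y,s)\le C(R)\,G(x,y,\sig)\qquad\mbox{if }ks\le\sig\le Rs .
\end{equation}
Covering $\bom$ by balls of radius $\sqrt t$, we also see that
\begin{equation}\label{N}
 N(t)\ \mbox{ is comparable to }\ \min\{t,1\}^{-n/2}\sup_{x\in\bom}u_0\big(B_{\sqrt t}(x)\cap\bom\big).
\end{equation}
Hence $N(Rt)\le N(t)\le C(R)N(Rt)$ for $R\ge1$. We use this, and the fact that $\del\mapsto\|S_\del f\|_\infty$ is nonincreasing, without further mention.

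Secondly, let $b\in C^0(\bom\times[\tau,T])$ with $\lam\le b\le\Lam$, and let $p\in(1,\infty)$. For $f\in L^p(\Om\times(\tau,T))$, the problem
\begin{equation}\label{lin}
 z_t=b\Del z+f,\qquad\partial_\nu z|_{\partial\Om}=0,\qquad z(\tau)=0
\end{equation}
has a unique solution in $W^{2,1}_p$, and $\|z\|_{W^{2,1}_p}\le C\|f\|_{L^p}$. The constant depends on $b$ only through $\lam$, $\Lam$ and its modulus of continuity. If $b,f\in C^{l,l/2}$ with noninteger $l>0$, and $f$ vanishes near $t=\tau$, then $z\in C^{2+l,1+l/2}$ with a corresponding estimate (\cite[Chapter IV]{LSU}, \cite{DHP}).

\begin{lem}\label{L22}
Let $(u,v)$ be a solution and $0\le s<t$. Then $u(t)(\bom)=m$, and
\begin{equation}\label{test}
 \langle u(t),\psi(t)\rangle-\langle u(s),\psi(s)\rangle=\int_s^t\!\!\io u\,(\psi_t+a\Del\psi)
\end{equation}
for all $\psi\in C^\infty(\bom\times[s,t])$ with $\partial_\nu\psi=0$. For $c>0$, $\del>0$ and $\tau\in(0,t]$,
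\begin{equation}\label{du}
 S_\del u(t)=S_{\del+c\tau}u(t-\tau)+\int_0^\tau\Del S_{\del+c\sig}\big((a-c)u\big)(t-\sig)\,d\sig .
\end{equation}
Moreover,
\begin{equation}\label{dv}
 v(t)=S_{t-s}v(s)-\int_s^tS_{t-\sig}(uv)(\sig)\,d\sig .
\end{equation}
In particular, $\|v(t)\|_\infty$ is nonincreasing, $\lam\le a\le\Lam$, $v(t)\to v_0$ in $L^p(\Om)$ as $t\searrow0$ for $p<\infty$, and
\begin{equation}\label{pot}
 \int_0^tS_{t-\sig}(uv)(\sig)\,d\sig\le M .
\end{equation}
\end{lem}
\begin{proof}
By the uniform boundedness principle, $v$ is bounded on bounded time intervals. For $s>0$, (\ref{test}) follows from a cut-off in time and weak-$\star$ continuity. Taking $\psi\equiv1$ gives conservation of mass, after which we may let $s\searrow0$. The choice $\psi(\cdot,t-\sig)=G(x,\cdot,\del+c\sig)$ yields (\ref{du}). Testing the second equation in the same way by $S_{t-\sig}\psi_0$ with $\psi_0\in C_0^\infty(\Om)$ yields (\ref{dv}). The rest follows since $u,v\ge0$.
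\end{proof}

For each $s>0$, the pair $(u,v)(\cdot+s)$ is thus a solution with data $(u(s),v(s))$ and with the same $M,\lam,\Lam$ and $m$. We refer to this as \emph{restarting} at time $s$.

\section{Instantaneous relaxation. Proof of Theorem \ref{T1}}
In this section $(u,v)$ is an arbitrary solution. Unless indicated otherwise, constants depend only on $\Om,M,\lam$ and $\Lam$. We first compare the truncated potentials
\[
 I(\del,t):=\int_0^\del S_\sig u(t)\,d\sig
\]
at different times.

\begin{lem}\label{L31}
For $\del>0$ and $0<\tau\le t$ we have, pointwise in $\bom$,
\begin{equation}\label{sand}
 \int_{\Lam\tau}^{\del+\lam\tau}S_\sig u(t-\tau)\,d\sig\le I(\del,t)\le\int_{\lam\tau}^{\del+\Lam\tau}S_\sig u(t-\tau)\,d\sig .
\end{equation}
\end{lem}
\begin{proof}
For $x\in\bom$ and $\eta\in(0,\del)$ let $\psi(\cdot,t-s):=\int_{\eta+\lam s}^{\del+\Lam s}G(x,\cdot,\sig)\,d\sig$. Then
\[
 \psi_t+a\Del\psi=(a-\Lam)\,G(x,\cdot,\del+\Lam s)-(a-\lam)\,G(x,\cdot,\eta+\lam s)\le0 .
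\]
The second inequality follows from (\ref{test}) as $\eta\searrow0$. Interchanging $\lam$ and $\Lam$ reverses the sign and gives the first.
\end{proof}

The last integral in (\ref{sand}) omits small values of $\sig$. This produces a gain which can be iterated.

\begin{lem}\label{L32}
There are $\alpha\in(0,\frac12)$ and $C>0$ such that
\begin{equation}\label{mor}
 \|S_\del u(t)\|_\infty\le C\,(t/\del)^{1-\alpha}N(t)\qquad\mbox{for }0<\del\le t .
\end{equation}
\end{lem}
\begin{proof}
Let $R:=2k(1+\Lam)$. By (\ref{sand}) with $\tau=\del$, and by (\ref{K}),
\[
 I(\del,t)\le\int_{\lam\del}^{(1+\Lam)\del}S_\sig u(t-\del)\,d\sig\le c_1\int_{R\del/2}^{R\del}S_\sig u(t-\del)\,d\sig .
\]
The two intervals of integration are disjoint, so that
\[
 I(\del,t)\le\theta\,I(R\del,t-\del)\qquad\mbox{with }\theta:=\frac{c_1}{1+c_1}<1 .
\]
Pick $\alpha\in(0,\frac12)$ with $\theta\le R^{-\alpha}$. For $\del\le\frac t2$, let $j$ be the largest integer with $R^j\del\le\frac t2$. After $j$ steps we arrive at a time $t'\in[\frac t2,t]$, and (\ref{sand}) with $\tau=t'$ gives
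\[
 I(\del,t)\le\theta^jI(\tfrac t2,t')\le(2R\del/t)^\alpha\cdot2\Lam t\,N(\lam t/2).
\]
Since $\del S_\del u(t)\le C\,I(2k\del,t)$ by (\ref{K}), this proves (\ref{mor}) for $\del\le\frac t{4k}$. Monotonicity in $\del$ covers the remaining range.
\end{proof}

This bound is subcritical for the second equation.

\begin{lem}\label{L33}
The function $v$ is continuous in $\bom\times(0,\infty)$, and for $t>0$, $x,x'\in\bom$ and $\frac t2\le s\le s'\le t$,
\begin{equation}\label{hol}
 |v(x,s)-v(x',s')|\le C\big(1+tN(t)\big)\Big(\frac{|x-x'|^2+s'-s}{t}\Big)^\alpha .
\end{equation}
\end{lem}
\begin{proof}
Let $K:=1+tN(t)$. By (\ref{mor}), $\|S_\del(uv)(s)\|_\infty\le CKt^{-\alpha}\del^{\alpha-1}$ for a.e.\ $s\in(\frac t4,t)$ and all $\del\le t$. Thus (\ref{dv}) shows that
\begin{equation}\label{h1}
 \|v(s)-S_hv(s-h)\|_\infty\le CK(h/t)^\alpha\qquad\mbox{if }\tfrac t4\le s-h<s\le t .
\end{equation}
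So $v$ is a locally uniform limit of continuous functions.

To prove (\ref{hol}) we may assume that $0<h:=|x-x'|^2+s'-s\le\frac t8$. Put $f:=S_hv(s-h)$. Applying (\ref{dv}) on $(s-h-\frac t8,s-h)$ and using (\ref{K}), we find that
\[
 \|\na f\|_\infty\le\frac{CM}{\sqrt t}+CKt^{-\alpha}\int_0^\infty(h+\sig)^{\alpha-\frac32}d\sig\le\frac{CK}{\sqrt h}\,(h/t)^\alpha .
\]
By (\ref{h1}), both $v(s)-f$ and $v(s')-S_{s'-s}f$ are bounded by $CK(h/t)^\alpha$. By (\ref{gauss}), $|S_{s'-s}f(x')-f(x)|\le C\sqrt h\,\|\na f\|_\infty$. Together these bounds give (\ref{hol}).
\end{proof}

Now that $a$ is continuous, linear theory applies to the function
\[
 w(t):=-\int_0^\infty\big(S_\sig u(t)-\ouz\big)\,d\sig+\frac1{|\Om|}\int_0^t\!\!\io au,\qquad t\ge0 .
\]
It belongs to $L^1(\Om)$ for each $t$. By (\ref{test}), $S_\sig u(t)-S_\sig u_0=\int_0^t\partial_\sig S_\sig(au)$, and hence
\begin{equation}\label{w}
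 w(t)=w(0)+\int_0^tau\qquad\mbox{and}\qquad\Del w=u-\ouz ,
\end{equation}
the latter in the weak sense with Neumann conditions.

\begin{lem}\label{L34}
Let $0<\tau<T$ and $p\in[2,\infty)$. Then $w$ and $v$ lie in $W^{2,1}_p(\Om\times(\tau,T))$. Their norms are bounded in terms of $\tau,T,p,\Om,M,\lam,\Lam$, an upper bound for $m$, and a modulus of continuity of $\phi$ on $[0,M]$. If $\phi$ is H\"older continuous, the same holds in $C^{2+\beta,1+\beta/2}(\bom\times[\tau,T])$ for some $\beta>0$. If $\phi$ is smooth, then so are $u$ and $v$ for $t>0$.
\end{lem}
\begin{proof}
By (\ref{mor}), $w$ is locally bounded in $\bom\times(0,\infty)$. For $\del>0$, (\ref{w}) gives
\[
 \frac12\frac d{dt}\io|\na S_\del w|^2=-\io(S_\del u-\ouz)\,S_\del(au)\le-\lam\io(S_\del u)^2+\Lam m\ouz
\]
and $\io|\na S_\del w|^2\le2m\|w\|_\infty$. Letting $\del\searrow0$ we obtain $u\in L^2_{loc}(\bom\times(0,\infty))$, and hence $w\in W^{2,1}_{2,loc}(\bom\times(0,\infty))$ with $\partial_\nu w=0$.

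Let $\zeta=\zeta(t)$ be smooth, with $\zeta=0$ near $[0,\frac\tau2]$ and $\zeta=1$ on $[\tau,T]$. Then $\zeta w$ solves (\ref{lin}) on $(\frac\tau2,T)$ with $b=a$ and the bounded function $f=\zeta'w+\zeta a\ouz$. By uniqueness in $W^{2,1}_2$, it coincides with the solution in $W^{2,1}_p$. Therefore $u\in L^p_{loc}$, and the claim for $v$ follows from (\ref{dv}).

If $\phi$ is H\"older continuous, then so are $a$ and $f$, and the Schauder estimate applies first to $w$ and then to $v$. For smooth $\phi$ this step can be repeated indefinitely.
\end{proof}

In the rest of this section, $\phi$ has a modulus $\om$ on $[0,M]$ which satisfies (\ref{dini}), and constants may depend on $\om$. We note that $\om(R\xi)\le R\om(\xi)$ for $R\ge1$, and that
\[
 \widehat\om(\rho):=\int_0^\rho\frac{\om(\sig^\alpha)}\sig\,d\sig\to0\qquad\mbox{as }\rho\searrow0 .
\]
Freezing the coefficient yields the upper estimate in (\ref{sharp}) as long as $tN(t)$ is under control.

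\begin{lem}\label{L35}
The function $u$ is continuous in $\bom\times(0,\infty)$. If $tN(t)\le K$, then $\|u(t)\|_\infty\le C(K)N(t)$, and for $x\in\bom$ and $0<\tau\le\frac t2$,
\begin{equation}\label{appr}
 \big|u(x,t)-\big(S_{a(x,t)\tau}u(t-\tau)\big)(x)\big|\le C(K)\,\widehat\om(\Lam\tau/t)\sup_{t/2\le s\le t}\|u(s)\|_\infty .
\end{equation}
\end{lem}
\begin{proof}
Let $x\in\bom$, $\frac t2\le s-\tau<s\le t$ and $c:=a(x,s)$. For $\sig\in(0,\tau)$ and $\rho:=\del+c\sig$, Lemma \ref{L33} gives
\[
 |a(y,s-\sig)-c|\le C(K)\Big(1+\frac{|x-y|^2}\rho\Big)\,\om\big((\rho/t)^\alpha\big).
\]
Thus, by (\ref{du}) and (\ref{K}),
\begin{equation}\label{fr}
 \big|S_\del u(s)-S_{\del+c\tau}u(s-\tau)\big|(x)\le c_1(K)\,\widehat\om\Big(\frac{\del+\Lam\tau}t\Big)\sup_{s-\tau\le s'\le s}\|S_\del u(s')\|_\infty .
\end{equation}
Fix $\eta\in(0,\frac12)$ with $c_1(K)\widehat\om((1+\Lam)\eta)\le\frac14$. For $\del\le\eta t$ consider the finite number
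\[
 Y:=\sup_{t/2<s\le t}(s-\tfrac t2)\|S_\del u(s)\|_\infty .
\]
We use (\ref{fr}) with $\tau=\eta(s-\frac t2)$. Since $\|S_{\del+c\tau}u(s-\tau)\|_\infty\le C\frac t\tau N(t)$ by (\ref{mor}), we get $Y\le\frac C\eta tN(t)+\frac Y2$. Letting $\del\searrow0$ proves the bound for $u(t)$.

As $K$ is arbitrary, $u$ is locally bounded for $t>0$, and (\ref{fr}) yields (\ref{appr}) for a.e.\ $x$. The function subtracted in (\ref{appr}) is continuous in $(x,t)$. Letting $\tau\searrow0$ thus shows that $u$ has a continuous representative.
\end{proof}

To remove the dependence on $K$, we freeze the coefficient at $\phi(0)$ instead and use (\ref{pot}).

\begin{lem}\label{L36}
There is $C>0$ such that $\|S_\del u(t)\|_\infty\le C\big(N(t)+\frac1\del\big)$ for all $t>0$ and $\del>0$.
\end{lem}
\begin{proof}
Fix $\del$ and let $Y:=\sup_{t>0}\|S_\del u(t)\|_\infty/(N(t)+\frac1\del)$, which is finite. We apply (\ref{du}) with $c=\phi(0)$ and $\tau=\frac t2$. By (\ref{mor}), the first term on its right is at most $CN(t)$.

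For the second, let $\eta\in(0,1)$ and $\rho:=\del+c\sig$. We have $|a-c|\le\om(v)\le\om(\xi)(1+\frac v\xi)$ for each $\xi>0$. Taking $\xi=\eta\del/\rho$ and using (\ref{K}), we obtain
\begin{equation}\label{split}
 \big|\Del S_\rho((a-c)u)\big|\le\frac C\rho\,\om\Big(\frac{\eta\del}\rho\Big)S_{k\rho}u+\frac C{\eta\del}\,\om\Big(\frac{\eta\del}\rho\Big)S_{k\rho}(uv).
\end{equation}
The integral of the first summand over $\sig\in(0,\frac t2)$ is at most $CY(N(t)+\frac1\del)\int_0^\eta\frac{\om(\xi)}\xi d\xi$.

For $j\ge0$, let $\Sigma_j$ be the set of $\sig\in(0,\frac t2)$ with $2^j\del\le\rho<2^{j+1}\del$, and let $h_j:=k^22^{j+1}\del$. Then (\ref{K}), and (\ref{pot}) at time $t+h_j$, show that
\[
 \int_{\Sigma_j}S_{k\rho}(uv)(t-\sig)\,d\sig\le C\int_{\Sigma_j}S_{h_j+\sig}(uv)(t-\sig)\,d\sig\le CM .
\]
The second summand in (\ref{split}) therefore contributes at most $\frac C{\eta\del}\sum_j\om(2^{-j})$, and this series converges by (\ref{dini}). Altogether,
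\[
 Y\le C+CY\int_0^\eta\frac{\om(\xi)}\xi\,d\xi+\frac C\eta ,
\]
and it remains to choose $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In view of Lemmata \ref{L34} and \ref{L35}, only (\ref{sharp}) is left. If $tN(t)\le2$, the upper bound is contained in Lemma \ref{L35}. Otherwise $\del:=1/N(t)<\frac t2$, and Lemma \ref{L36} gives $\del\|S_\del u(t-\del)\|_\infty\le c_1$. Restarting at $t-\del$ and applying Lemma \ref{L35} at time $\del$, we get
\[
 \|u(t)\|_\infty\le C(c_1)\,c_1/\del=C(c_1)\,c_1N(t).
\]
For the lower bound, we use (\ref{sand}) with $\tau=t$ and $\del=2k\Lam t$, and then (\ref{K}):
\[
 2k\Lam t\,\|u(t)\|_\infty\ge I(2k\Lam t,t)\ge\int_{k\Lam t}^{2k\Lam t}S_\sig u_0\,d\sig\ge\frac tC\,S_tu_0 .\qedhere
\]
\end{proof}

\section{Large time relaxation. Proof of Theorem \ref{T2}}
Constants may now depend on the solution. By restarting, the estimates of Section 3 for $u$, $v$ and $W:=w-\frac1{|\Om|}\io w$ hold on $\Om\times(t,t+1)$, uniformly for $t\ge1$.

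\begin{lem}\label{L41}
We have $\|v(t)\|_\infty\to0$ as $t\to\infty$. If $\om$ is any modulus of $\phi$ on $[0,M]$ and $p>n+2$, then there are $C,\gamma>0$ such that
\begin{equation}\label{W}
 \|W\|_{W^{2,1}_p(\Om\times(t,t+1))}\le Ce^{-\gamma t}+C\om\big(\|v(t/2)\|_\infty\big)\qquad\mbox{for all }t\ge2 .
\end{equation}
\end{lem}
\begin{proof}
Testing the second equation by $1$ and by $v$ shows that
\begin{equation}\label{en}
 \int_0^\infty\!\!\io\big(uv+|\na v|^2\big)<\infty .
\end{equation}
So $\io(uv+|\na v|^2)\to0$ along some sequence $t_j\to\infty$. By equicontinuity, a subsequence of $v(t_j)$ converges uniformly. Its limit is constant, and it is zero because $m>0$. The first claim follows by monotonicity.

With $d:=\phi(0)$ and $f:=(a-d)u$, (\ref{w}) implies that
\[
 W_t=d\Del W+f-\frac1{|\Om|}\io f .
\]
For $s\ge\frac t2$ we have $\|f\|_{L^p(\Om\times(s,s+1))}\le C\om(\|v(t/2)\|_\infty)$. The semigroup decays exponentially on functions of mean zero. Hence the Duhamel formula started at $\frac t2$ bounds $\sup_{|s-t|\le1}\|W(s)\|_p$ by the right-hand side of (\ref{W}). A cut-off in time and the estimate for (\ref{lin}) complete the proof.
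\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $p>n+2$, Lemma \ref{L41} entails that $W(t)\to0$ in $C^1(\bom)$. As $u-\ouz=\Del W$, the first two claims follow. The Duhamel formula for $v_t=(\Del-\ouz)v-(u-\ouz)v$ gives
\[
 \|v(t+1)\|_\infty\le\big(e^{-\ouz}+C\|u-\ouz\|_{L^p(\Om\times(t,t+1))}\big)\|v(t)\|_\infty ,
\]
which proves the third.

If $\phi$ is Dini continuous, we restart at $t-1$ and obtain from (\ref{appr}) that
\[
 \|u(t)-\ouz\|_\infty\le\frac C\tau\|W(t-\tau)\|_\infty+C\widehat\om(\Lam\tau)\qquad\mbox{for }t\ge2\mbox{ and }\tau\in(0,\tfrac12].
\]
Thus $u(t)\to\ouz$ uniformly. If $\phi$ is H\"older continuous, then $W$ decays exponentially by (\ref{W}), and $\widehat\om$ is bounded by a positive power. Choosing $\tau=e^{-\gamma't}$ with small $\gamma'>0$ gives exponential convergence. Finally, by comparison,
\[
 \|v(t)\|_\infty\le M\exp\Big(-\ouz(t-1)+\int_1^t\|u(s)-\ouz\|_\infty\,ds\Big)\qquad\mbox{for }t\ge1.\qedhere
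\]
\end{proof}

\section{Blow-up beyond the Dini condition. Proof of Theorem \ref{T3}}
Let $\phi$ be given by (\ref{bad}) with $\eps\in(0,1)$, let $u_0\equiv1$, and put
\[
 d:=\frac1{2n},\qquad p:=2(n+2),\qquad f:=(a-d)u .
\]
Then $0\le f\le\eps\om(1)u$, and $f=0$ where $v\ge1$.

Take a nonnegative function in $C_0^\infty(\Om)$ whose maximum is attained at a single point and is nondegenerate. The heat flow preserves these two properties of the maximum for a short time. For a suitable multiple $v_0$ of this function and some $(x_0,t_0)\in\Om\times(0,\infty)$, the function $v^0(t):=e^{-t}S_tv_0$ therefore satisfies
\[
 v^0(x_0,t_0)=1>v^0(x,t_0)\ \mbox{ for }x\in\bom\setminus\{x_0\},\qquad\gamma:=-\Del v^0(x_0,t_0)>0 .
\]
In this section $(u,v)$ is any solution with these data. Constants are independent of $\eps$, and all constants and limits are uniform with respect to the choice of the solution.

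\begin{lem}\label{L51}
As $\eps\searrow0$, we have $u\to1$ in $L^p_{loc}(\bom\times(0,\infty))$ and $v\to v^0$ locally uniformly in $\bom\times(0,\infty)$. For small $\eps$ there is $(x_*,t_*)$ with $v(x_*,t_*)=\|v(t_*)\|_\infty=1$, and $(x_*,t_*)\to(x_0,t_0)$.
\end{lem}
\begin{proof}
The $W^{2,1}_p$ bounds of Lemma \ref{L34} are uniform in $\eps$. The function $z:=w-d\,t$ solves $z_t=d\Del z+f$ with $z(0)=0$, so $\|z(t)\|_1\le C\eps t$. By compactness, $z\to0$ locally uniformly. Since $f\to0$ in $L^p_{loc}$, also $u-1=\Del z\to0$ in $L^p_{loc}$. Hence $\|(v-v^0)(t)\|_1\le M\int_0^t\|u-1\|_1\to0$, and compactness again gives locally uniform convergence. The last claim follows because $\|v^0(t)\|_\infty$ is strictly decreasing.
\end{proof}

We move $(x_*,t_*)$ to the origin and let $Q_r:=B_r(0)\times(-r^2,0)$. We fix $r_0\in(0,1)$ such that, for small $\eps$, the cylinder $Q_{r_0}$ corresponds to a subset of a fixed compact part of $\Om\times(0,\infty)$. Then $\|v\|_{W^{2,1}_p(Q_{r_0})}\le C$, so that
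\begin{equation}\label{max}
 \na v(0,0)=0,\qquad v(\cdot,0)\le1=v(0,0),\qquad|v-1|\le Cr\ \mbox{ in }Q_r\ \mbox{ for }r\le r_0 .
\end{equation}
Let $(h)_r$ be the mean of $h$ over $Q_r$, and put
\[
 [h]_r:=\big(|h-(h)_r|^p\big)_r^{1/p},\qquad A(r):=-\frac{(D^2v)_r}{(u)_r}.
\]
By $o(1)$ we denote quantities which tend to zero as $\eps+r\to0$. A Campanato iteration shows that on each small scale, $u$ is nearly constant and $v$ is nearly a polynomial.

\begin{lem}\label{L52}
For small $\eps$, $R\ge1$ and $Rr\le r_0$ we have $(u)_r\ge r/C$ and
\begin{equation}\label{osc}
 \frac1{(u)_r}\Big(|u-(u)_r|^p+|D^2v-(D^2v)_r|^p\Big)_{Rr}^{1/p}\le CR .
\end{equation}
For fixed $R$, the left-hand side is $o(1)$, and uniformly for $|y|\le R$ and $0\le s\le2$,
\begin{equation}\label{exp}
 \frac{v(ry,-r^2s)-1}{r^2(u)_r}=\big(1+\tr A(r)\big)s-\frac12\,y\cdot A(r)y+o(1).
\end{equation}
The smallest eigenvalue of $A(r)$ is at least $-o(1)$.
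\end{lem}
\begin{proof}
Suppose that $h_t-c\Del h=LF$ in $Q_r$, where $c\in\{d,1\}$ and $L$ is $\Del$ or some $\partial_i\partial_j$. Apply $L$ to the heat potential of $(F-(F)_r)\mathbf 1_{Q_r}$. By the Calder\'on-Zygmund estimate, the resulting function has $L^p$ mean at most $C[F]_r$ on $Q_r$. It differs from $h$ by a solution of the homogeneous equation, to which interior derivative estimates apply. Hence there is a fixed $\vartheta\in(0,\frac12)$ such that
\begin{equation}\label{camp}
 [h]_{\vartheta r}\le\tfrac14[h]_r+C[F]_r .
\end{equation}

Put $X(r):=[u]_r/(u)_r$ and $Y(r):=[D^2v]_r/(u)_r$. If $X(r)$ is small, then
\begin{equation}\label{doub}
 \tfrac12(u)_r\le(u)_\rho\le2(u)_r\qquad\mbox{for }\vartheta r\le\rho\le r ,
\end{equation}
and (\ref{camp}) with $h=u$ and $F=f$ gives $X(\vartheta r)\le\frac12X(r)+C\eps$. By Lemma \ref{L51}, $X\to0$ uniformly on $[\vartheta r_0,r_0]$ as $\eps\searrow0$. By induction the same holds on $(0,r_0]$. So (\ref{doub}) is valid for all $r\le r_0$, whence $(u)_r\ge r/C$ and $(u)_{Rr}\le2R(u)_r$.

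Next, (\ref{camp}) with $h=D^2v$ and $F=-uv$, together with (\ref{max}), gives
\[
 Y(\vartheta r)\le\tfrac12Y(r)+C\big(X(r)+r\big).
\]
As $Y\le C$ on $[\vartheta r_0,r_0]$, we see that $Y$ is bounded and $Y(r)=o(1)$. Summing over dyadic radii between $r$ and $Rr$ proves both statements about (\ref{osc}).

Let $q(x,t):=1-(u)_r\{(1+\tr A(r))t+\frac12x\cdot A(r)x\}$. Since $v_t=\Del v-uv$, the $L^p$ means of $D^2(v-q)$ and $(v-q)_t$ over $Q_{2Rr}$ are $o(1)(u)_r$. As $p>n+2$, the parabolic Sobolev-Poincar\'e inequality provides an affine function $\ell=\ell(x)$ such that
\[
 |v-q-\ell|+r|\na(v-q-\ell)|=o(1)\,r^2(u)_r\qquad\mbox{in }Q_{2Rr}.
\]
Both $v-q$ and its gradient vanish at the origin, so $\ell$ may be omitted. This is (\ref{exp}). The last claim follows on taking $s=0$ and using (\ref{max}).
\end{proof}

We track the size of $u$ and the curvature of $v$ by Gaussian averages. Let $\Gamma(x,\sig):=(4\pi\sig)^{-n/2}e^{-|x|^2/(4\sig)}$, and fix $\chi\in C_0^\infty(B_{r_0};[0,1])$ with $\chi=1$ in $B_{r_0/2}$. For $0<\sig<r_0^2$ let
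\[
 j_c(\sig):=\big\langle u(-\sig),\chi\Gamma(\cdot,c\sig)\big\rangle,\qquad i(\sig):=-\int v(\cdot,-\sig)\,\Del\big(\chi\Gamma(\cdot,\sig)\big),
\]
and for $0<\sig<r_0^2/2$ let
\[
 J(\sig):=\int_1^2j_d(s\sig)\,ds,\qquad H(\sig):=\int_1^2\big\{j_1(s\sig)+(1-d)\,i(s\sig)\big\}\,ds .
\]

\begin{lem}\label{L53}
We have
\begin{equation}\label{JH}
 J(r^2)=(u)_r\big(1+o(1)\big),\qquad H(r^2)=(u)_r\big(1+(1-d)\tr A(r)+o(1)\big).
\end{equation}
Moreover, $J$ and $H$ are locally absolutely continuous, and
\begin{align}
 -J'(\sig)&=\int_1^2s\int\chi\,f(\cdot,-s\sig)\,\Del\Gamma(\cdot,d\,s\sig)\,dx\,ds+E_1(\sig),\label{J}\\
 -H'(\sig)&=\int_1^2s\int\chi\,f(\cdot,-s\sig)\,\Del\Gamma(\cdot,s\sig)\,dx\,ds+E_2(\sig),\label{H}
\end{align}
where $\int_0^{\sig_0}(|E_1|+|E_2|)\le C\sig_0^{1/4}$ for $\sig_0<r_0^2/2$.
\end{lem}
\begin{proof}
For a.e.\ $\sig$ we have $i(\sig)=-\int\chi\Gamma\Del v$. In $J(r^2)$ and $H(r^2)$ we replace $u$ and $\Del v$ by their means over $Q_r$. Splitting into the regions $|x|\le r$ and $2^{l-1}r<|x|\le2^lr$, we see from Lemma \ref{L52} and the Gaussian decay that the error is $o(1)(u)_r$. The effect of $\chi$ on the integral of $\Gamma$ is exponentially small in $r^{-2}$, whereas $|A(r)|\le Cr^{-2}$. This proves (\ref{JH}).

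Terms containing derivatives of $\chi$ are bounded. The two equations therefore give
\[
 -j_c'=\int\chi\,(a-c)u\,\Del\Gamma(\cdot,c\sig)+O(1),\qquad-i'=\int\chi\,uv\,\Del\Gamma(\cdot,\sig)+O(1).
\]
Now $(a-1)u+(1-d)uv=f+(1-d)u(v-1)$. By (\ref{max}) and H\"older's inequality,
\[
 \int_0^{2\sig_0}\!\!\int\chi\,u\,|v-1|\,|\Del\Gamma|\le C\|u\|_{L^p(Q_{r_0})}\,\sig_0^{\frac12-\frac{n+2}{2p}}\le C\sig_0^{1/4}.
\]
This yields (\ref{J}) and (\ref{H}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As $d=\frac1{2n}$, the function $\Del\Gamma(x,d\,\sig)$ has the sign of $|x|^2-\sig$. As $d<1$, there is $R_0\ge1$ such that
\[
 \Del\Gamma(x,\sig)\ge2\Del\Gamma(x,d\,\sig)\ge0\qquad\mbox{for }|x|^2\ge R_0^2\sig .
\]
Let $c_0:=\frac18\min\{\gamma,R_0^{-2}\}$ and $D:=H-(1+c_0)J$. If $\eps+r$ is small, then Lemma \ref{L52} has the following consequences for all $s\in[1,2]$.
\begin{itemize}
\item[(a)] $v(ry,-r^2s)>1$ for $|y|^2\le s$.
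\item[(b)] If $\tr A(r)\le R_0^{-2}$, then $v(ry,-r^2s)>1$ for $|y|^2\le R_0^2s$.
\item[(c)] If $\tr A(r)\ge\frac{c_0}2$, then $v(ry,-r^2s)\le1-r^2(u)_r$ for $y\in B_1(R_1e)$. Here $e$ is a unit eigenvector for the largest eigenvalue of $A(r)$, and $R_1\ge3$ depends only on $n$ and $c_0$.
\end{itemize}
Indeed, (a) and (b) follow from $y\cdot Ay\le|y|^2\tr A+o(1)$ and $\tr A\ge-o(1)$. For (c) we use that $y\cdot Ay\ge\frac1n(R_1-1)^2\tr A-o(1)$ on $B_1(R_1e)$.

For the limit pair $(1,v^0)$, centered at $(x_0,t_0)$, we have $J\to1$ and $H\to1+(1-d)\gamma\ge1+4c_0$ as $\sig\searrow0$. By Lemma \ref{L51}, we can thus choose first $\sig_0$ and then $\eps$ so small that
\[
 J(\sig_0)\ge\tfrac34,\qquad D(\sig_0)\ge2c_0,\qquad\int_0^{\sig_0}\big(2|E_1|+|E_2|\big)\le c_0 ,
\]
and that all terms $o(1)$ are as small as needed when $\sig=r^2\le\sig_0$.

By (a), the integrand in (\ref{J}) is nonnegative. Hence $J\ge\frac12$ on $(0,\sig_0]$, and $(u)_r\ge\frac14$.

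Whenever $D(\sig)\le c_0$, we have $H(\sig)\le(1+3c_0)J(\sig)$, so that $\tr A(r)\le8c_0\le R_0^{-2}$ by (\ref{JH}). Then (b), (\ref{J}) and (\ref{H}) imply that $-D'(\sig)\ge-2|E_1|-|E_2|$. Thus, as $\sig$ decreases, $D$ can fall below $c_0$ by at most $c_0$. It follows that $D\ge0$ on $(0,\sig_0]$, and (\ref{JH}) gives $\tr A(r)\ge\frac{c_0}2$ for all $r^2\le\sig_0$.

So (c) applies on every scale. On the set described there we have $f\ge\eps\om(\sig/4)u$ and $\Del\Gamma(\cdot,d\,s\sig)\ge\sig^{-\frac n2-1}/C$. By Lemma \ref{L52}, the mean of $u$ over this set is at least $\frac12(u)_r\ge\frac18$. Therefore
\[
 -J'(\sig)\ge\frac\eps C\cdot\frac{\om(\sig/4)}\sig-|E_1(\sig)|\qquad\mbox{for a.e. }\sig\in(0,\sig_0).
\]
Since (\ref{dini}) fails, $J(\sig)\to\infty$ as $\sig\searrow0$. By (\ref{JH}), $(u)_r\to\infty$.
\end{proof}

\section{Uniqueness. Proof of Theorem \ref{T4}}
Let $\phi$ be Lipschitz continuous, and let $(u_1,v_1)$ and $(u_2,v_2)$ be solutions with the same data. We put $a_i:=\phi(v_i)$, $z:=w_1-w_2$ and $y:=v_1-v_2$. By Lemma \ref{L34}, $z$ and $y$ belong to $C^{2,1}(\bom\times(0,\infty))$ and satisfy Neumann conditions. Moreover,
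\begin{equation}\label{zy}
 \Del z=u_1-u_2,\qquad z_t=a_1u_1-a_2u_2,\qquad y_t=\Del y-u_2y-v_1\Del z .
\end{equation}
As $t\searrow0$, we have $z(t)\to0$ in $L^1(\Om)$ and $y(t)\to0$ in $L^2(\Om)$.

\begin{lem}\label{L61}
There is $\eta=\eta(\Om,\phi,M)>0$ such that (\ref{morrey}) implies $(u_1,v_1)=(u_2,v_2)$.
\end{lem}
\begin{proof}
Let $K_p$ be the norm of $f\mapsto\Lam\Del\int_0^tS_{\Lam(t-s)}f(s)\,ds$ on $L^p(\Om\times(0,1))$. It is finite for $1<p<\infty$, and testing by the Laplacian shows that $K_2\le1$. By the Riesz-Thorin theorem we can fix $p\in(1,2)$ with $K_p(\Lam-\lam)<\Lam$.

By (\ref{morrey}), (\ref{N}) and (\ref{sharp}), there is $T\in(0,1)$ such that $u_i\le C\eta/t$ in $\Om\times(0,T)$. Hence $\io u_i^p\le m(C\eta/t)^{p-1}$, which is integrable because $p<2$. So $z\in W^{2,1}_p(\Om\times(0,T))$ with $z(0)=0$, and
\[
 z_t-\Lam\Del z=(a_1-\Lam)\Del z+(a_1-a_2)u_2 .
\]
With $\|\cdot\|$ denoting the norm in $L^p(\Om\times(0,T))$, we infer that
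\[
 \Lam\|\Del z\|\le K_p(\Lam-\lam)\|\Del z\|+C\eta\,\|y/t\| .
\]
Since $u_2\ge0$, (\ref{zy}) gives $\|y(t)\|_p\le M\int_0^t\|\Del z(s)\|_p\,ds$. By Hardy's inequality, $\|y/t\|\le\frac{Mp}{p-1}\|\Del z\|$. For small $\eta$ it follows that $\Del z=0$ and $y=0$ in $\Om\times(0,T)$.

At any positive time the first components are bounded and thus satisfy (\ref{morrey}). By restarting, the maximal interval of coincidence cannot be bounded.
\end{proof}

For general measures the bound $u_i\le C/t$ fails. If $v_0$ is small, we can instead work with the quantities that are finite by (\ref{en}).

\begin{lem}\label{L62}
If $\phi\in C^3([0,\infty))$, there is $\eta=\eta(\phi)\in(0,1]$ such that $\|v_0\|_\infty\le\eta$ implies $(u_1,v_1)=(u_2,v_2)$.
\end{lem}
\begin{proof}
Fix $T>0$. Now $\|\cdot\|$ is the norm in $L^2(\Om\times(0,T))$, double integrals extend over $\Om\times(0,T)$, and $C$ depends only on $\phi|_{[0,1]}$. Integrations by parts are carried out on $(\tau,T)$, after which $\tau\searrow0$. Let
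\[
 B:=\big(|\na v_1|^2+|\na v_2|^2\big)^{1/2},\qquad\varrho:=v_1^2+v_2^2,\qquad X:=\|\na y\|+\|yB\| .
\]
Then $X<\infty$ by (\ref{en}), and $\varrho\le2\eta^2$ and $|\na\varrho|\le3\eta B$. Multiplying the equation for $v_i$ by $v_ih^2$, we find that for $h\in C^1(\bom\times(0,T])$,
\begin{equation}\label{hardy}
 \frac12\frac d{dt}\io\varrho h^2+\io h^2B^2\le-\io h\na\varrho\cdot\na h+\io\varrho hh_t .
\end{equation}

We first show that
\begin{equation}\label{gz}
 \|\na z\|\le CX .
\end{equation}
Let $d:=\phi(0)$ and $g(\xi):=\int_0^1\phi'(s\xi)\,ds$, so that $g\in C^2$ and $\phi(\xi)-d=\xi g(\xi)$. If $\mathcal G'=g$, then
\[
 (a_i-d)u_i=g(v_i)u_iv_i=-(\partial_t-\Del)\mathcal G(v_i)-g'(v_i)|\na v_i|^2 .
\]
With $Y:=\mathcal G(v_1)-\mathcal G(v_2)$ and $P:=g'(v_1)|\na v_1|^2-g'(v_2)|\na v_2|^2$ we obtain
\[
 (\partial_t-d\Del)(z+Y)=(1-d)\Del Y-P .
\]
Here $|\na Y|\le C(|\na y|+|y|B)$ and $|P|\le C(|\na y|+|y|B)B$.

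Given $F\in C_0^\infty(\Om\times(0,T);\R^n)$, let $\psi$ be the smooth solution of $\psi_t+d\Del\psi=\na\cdot F$ with $\partial_\nu\psi=0$ and $\psi(T)=0$. It satisfies $\sup_t\|\psi(t)\|_2+\|\na\psi\|\le C\|F\|$. Since $\io\varrho\psi\psi_t=\io\na(\varrho\psi)\cdot(d\na\psi-F)$, (\ref{hardy}) with $h=\psi$ gives
\[
 \|\psi B\|^2\le C\|F\|^2+C\|\psi B\|\,\|F\| .
\]
Hence $\|\psi B\|\le C\|F\|$, and
\[
 \iint\na(z+Y)\cdot F=-(1-d)\iint\na Y\cdot\na\psi-\iint P\psi\le CX\|F\| .
\]
This proves (\ref{gz}).

Next we take $h=y$ in (\ref{hardy}). As $u_2\ge0$, (\ref{zy}) shows that
\[
 \io\varrho yy_t\le-\io\na(\varrho y)\cdot\na y+\io\na(\varrho v_1y)\cdot\na z ,
\]
so that $\|yB\|^2\le C\eta X^2$ by (\ref{gz}). Finally, testing the equation for $y$ by $y$ gives
\[
 \tfrac12\|y(T)\|_2^2+\|\na y\|^2\le\big(\eta\|\na y\|+\|yB\|\big)\|\na z\|\le C\sqrt\eta\,X^2 .
\]
Thus $X^2\le C\sqrt\eta\,X^2$. For small $\eta$ we get $X=0$, and therefore $y(T)=0$ and $\na z=0$.
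\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Existence is known from \cite{LW}, and uniqueness is the content of Lemmata \ref{L61} and \ref{L62}.
\end{proof}

\section{Nonuniqueness. Proof of Theorem \ref{T5}}
Let $n\ge2$ and $x_0=0$. Put $q:=\frac\mu{2\pi}$ if $n=2$ and $q:=\frac\mu{n-2}$ if $n\ge3$. We first prescribe the motility as a function $b$ of $r=|x|/\sqrt t$, and recover $\phi$ afterwards.

Let $b$ be smooth and positive on $[0,\infty)$, constant near $0$, and equal to $1$ on $[1,\infty)$. Define
\[
 E(r):=\exp\int_0^r\frac{s\,ds}{2b(s)},\qquad Q(r):=\frac{q}{r^{n-2}E(r)}\int_0^rs^{n-2}E'(s)\,ds,\qquad U:=\frac{q-Q}{2b}.
\]
Then $0\le Q<q$ and $(r^{n-2}Q)'=r^{n-1}U$. We have $q-Q=q/E$ if $n=2$, and $q-Q=q(n-2)\int_0^1s^{n-3}\frac{E(rs)}{E(r)}\,ds$ if $n\ge3$. Hence $U(|\cdot|)$ is smooth and positive on $\R^n$, and $r^2U(r)\to(n-2)q$ as $r\to\infty$.

With $g(r):=r^{n-1}e^{r^2/4}$, let $V$ solve $(gV')'=gUV$ with $V(0)=1$ and $V'(0)=0$. Equivalently,
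\begin{equation}\label{volt}
 V(r)=1+\int_0^r\kappa(r,s)U(s)V(s)\,ds,\qquad\kappa(r,s):=g(s)\int_s^r\frac{d\sig}{g(\sig)}\le\min\Big\{r-s,\frac C{1+s}\Big\}.
\end{equation}
Then $V'>0$ on $(0,\infty)$, and $V(\infty)<\infty$ by Gronwall's lemma. The functions
\begin{equation}\label{ss}
 \hat u(x,t):=\frac1t\,U\Big(\frac{|x|}{\sqrt t}\Big),\qquad\hat v(x,t):=\frac1{V(\infty)}\,V\Big(\frac{|x|}{\sqrt t}\Big)
\end{equation}
are smooth solutions of $\hat u_t=\Del(b(|x|/\sqrt t)\hat u)$ and $\hat v_t=\Del\hat v-\hat u\hat v$ in $\R^n\times(0,\infty)$. For the first equation, note that
\[
 \int_0^Rs^{n-1}\hat u\,ds=R^{n-2}Q(R/\sqrt t)\qquad\mbox{and}\qquad b\hat u=\frac{q-Q}{2t},
\]
so that the time derivative of this integral equals $R^{n-1}\partial_R(b\hat u)$. Whatever $b$ is, the initial trace of $(\hat u,\hat v)$ is $(u_0,1)$.

Let $Q_1,U_1,V_1$ correspond to $b\equiv1$. For $\rho\in(0,\frac14)$, let $Q_\rho,U_\rho,V_\rho$ correspond to a smooth nondecreasing $b_\rho$ with $b_\rho=\rho^2$ on $[0,\rho]$ and $b_\rho=1$ on $[2\rho,\infty)$. Cells are then trapped near the origin, and they deplete the signal even outside the trap.

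\begin{lem}\label{L71}
For small $\rho$ we have $V_\rho(\infty)/V_\rho(2\rho)>V_1(\infty)$.
\end{lem}
\begin{proof}
Since $U_\rho\le\frac q{2\rho^2}$, (\ref{volt}) gives $V_\rho(2\rho)\le e^{2q}$. On $[0,\rho]$ we have $U_\rho(r)=\rho^{-2}U_1(r/\rho)\ge c_1\rho^{-2}$, so that $gV_\rho'\ge\frac{c_1}n\rho^{n-2}$ on $[\rho,\infty)$. Thus, with $c_2>0$ independent of $\rho$,
\[
 \frac{V_\rho(r)}{V_\rho(2\rho)}\ge1+c_2\,\rho^{n-2}\int_{2\rho}^rs^{1-n}\,ds\qquad\mbox{for }2\rho\le r\le1 .
\]
If $n=2$, the right-hand side at $r=1$ tends to infinity as $\rho\searrow0$, and we are done.

If $n\ge3$, we obtain $V_\rho(4\rho)\ge(1+c_3)V_\rho(2\rho)$ with $c_3>0$ independent of $\rho$. It remains to show that
\begin{equation}\label{fatou}
 \liminf_{\rho\searrow0}\frac{V_\rho(\infty)}{V_\rho(4\rho)}\ge V_1(\infty).
\end{equation}
On $[2\rho,\infty)$ the function $r^{n-2}e^{r^2/4}(Q_\rho-Q_1)$ is constant. Hence $|U_\rho-U_1|\le\frac q2(2\rho/r)^{n-2}$ there, and $U_\rho\mathbf 1_{(4\rho,\infty)}\to U_1$ pointwise in $(0,\infty)$. Moreover,
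\[
 V_\rho(r)\ge V_\rho(4\rho)+\int_{4\rho}^r\kappa(r,s)U_\rho(s)V_\rho(s)\,ds\qquad\mbox{for }r\ge4\rho .
\]
So $V_\rho/V_\rho(4\rho)$ dominates, on $[4\rho,\infty)$, the Neumann series of (\ref{volt}) with $U_\rho\mathbf 1_{(4\rho,\infty)}$ in place of $U$. All integrands in this series are nonnegative, and Fatou's lemma yields (\ref{fatou}).
\end{proof}

Fix such a $\rho$ and let $\theta:=V_\rho(2\rho)/V_\rho(\infty)$, so that $\theta<1/V_1(\infty)<1$. We define $\phi$ by
\[
 \phi\big(V_\rho(r)/V_\rho(\infty)\big):=b_\rho(r),\qquad r\ge0,
\]
extended by $\rho^2$ to the left and by $1$ to the right. Then $\phi$ is smooth, positive and nondecreasing, and $\phi=1$ on $[\theta,\infty)$.

For this one $\phi$, \emph{both} pairs (\ref{ss}), formed with $b\equiv1$ and with $b=b_\rho$, solve ($\star$) in $\R^n\times(0,\infty)$. For the first this is so because $\hat v\ge1/V_1(\infty)>\theta$. The pairs differ, since the second has $\hat v(0,t)<\theta$. To transfer them to $\Om$ we need a compactness property.

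\begin{lem}\label{L72}
Let $(u_j,v_j)$ be solutions of (\ref{0}) whose data converge weakly-$\star$ in $(C^0(\bom))^\star\times L^\infty(\Om)$. Then a subsequence converges, locally uniformly in $\bom\times(0,\infty)$, to a solution with the limit data.
\end{lem}
\begin{proof}
The masses and the norms $\|v_j(0)\|_\infty$ are bounded. By Lemma \ref{L34}, a subsequence converges locally uniformly, and its limit satisfies the integral identities of Definition \ref{dw}. For $\psi\in C^\infty(\bom)$ with $\partial_\nu\psi=0$, the functions $\langle u_j(t),\psi\rangle$ and $\io v_j(t)\psi$ are Lipschitz continuous on $[0,\infty)$, uniformly in $j$. Such $\psi$ are dense in $C^0(\bom)$, so the limit attains the limit data weakly-$\star$.
\end{proof}

\begin{lem}\label{L73}
Let $(\hat u,\hat v)$ be either of the two pairs above, and let $B_{5R}(0)\subset\Om$. Then there is a solution $(u,v)$ of (\ref{0}) with data $(u_0,1)$ such that
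\begin{equation}\label{close}
 \|v(t)-\hat v(t)\|_{L^2(B_R)}\le Ct^n\qquad\mbox{for small }t>0.
\end{equation}
It is the locally uniform limit of solutions whose data are bounded functions converging weakly-$\star$ to $(u_0,1)$.
\end{lem}
\begin{proof}
Let $u^o$ be the Neumann heat flow of a smooth nonnegative function on $\bom$ which agrees with $u_0$ outside $B_R$. Let $v^o$ solve $v^o_t=\Del v^o-u^ov^o$ with Neumann conditions and $v^o(0)=1$. Fix $T\in(0,1)$ so small that for $t\le T$ we have $v^o>\theta$ in $\Om$ and $\hat v>\theta$ for $|x|\ge R$.

In $\{R<|x|<4R\}\times(0,T]$, both $(\hat u,\hat v)$ and $(u^o,v^o)$ then solve $u_t=\Del u$, $v_t=\Del v-uv$. They are continuous up to $t=0$, with the same smooth initial values. By interior regularity they are smooth up to $t=0$, and the equations determine all their derivatives there. So their difference vanishes to infinite order at $t=0$.

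Take $\chi\in C_0^\infty(B_{3R};[0,1])$ with $\chi=1$ in $B_{2R}$, and put $(\tilde u,\tilde v):=\chi\cdot(\hat u,\hat v)+(1-\chi)(u^o,v^o)$. This pair satisfies the boundary conditions and tends weakly-$\star$ to $(u_0,1)$ as $t\searrow0$. In $\Om\times(0,T]$ we have $0\le\tilde u\le C/t$, $0\le\tilde v\le1$ and
\[
 \tilde u_t=\Del\big(\tilde u\phi(\tilde v)\big)+f_1,\qquad\tilde v_t=\Del\tilde v-\tilde u\tilde v+f_2,\qquad|f_1|+|f_2|\le C_jt^j\ \mbox{ for every }j .
\]

For $s\in(0,T)$, let $(u,v)$ be the solution starting from $(\tilde u(s),\tilde v(s))$ at time $s$. By Theorem \ref{T1} it is bounded, and smooth for $t>s$. Put $e:=u-\tilde u$, $y:=v-\tilde v$ and $\psi:=(1-\Del)^{-1}e$, with Neumann conditions. Then $\|\psi\|_2^2\le\io e\psi$, and
\begin{align*}
 \frac12\frac d{dt}\io e\psi&=\io\big\{\phi(v)e+(\phi(v)-\phi(\tilde v))\tilde u\big\}(\psi-e)-\io f_1\psi\\
 &\le-\frac\lam2\|e\|_2^2+C\io e\psi+\frac C{t^2}\|y\|_2^2+\|f_1\|_2^2 .
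\end{align*}
Since $y_t=\Del y-uy-\tilde ve-f_2$, we also have
\[
 \frac12\frac d{dt}\frac{\|y\|_2^2}t\le\frac\lam2\|e\|_2^2+\frac C{t^2}\|y\|_2^2+\|f_2\|_2^2 .
\]
Hence $\mathcal E:=\io e\psi+\frac1t\|y\|_2^2$ satisfies $\mathcal E'\le\frac{c_1}t\mathcal E+C_jt^j$ on $(s,T)$ for every $j$, with constants independent of $s$. Moreover, $\mathcal E(t)\to0$ as $t\searrow s$, because $e(t)\rightharpoonup0$ and $y(t)\to0$ in $L^2(\Om)$. Choosing $j>c_1+2n$, we obtain
\[
 \mathcal E(t)\le C_jt^{c_1}\int_0^t\sig^{j-c_1}\,d\sig\le Ct^{2n}\qquad\mbox{for }s<t<T .
\]
It remains to apply Lemma \ref{L72} to $(u,v)(\cdot+s)$ along a sequence $s\searrow0$.
\end{proof}

A connectedness argument, as in Kneser's theorem for ODEs, now fills the gap between the two solutions.

\begin{proof}[Proof of Theorem \ref{T5}]
For small $t$, the two functions $\hat v(t)$ have distance at least $t^{n/4}/C$ in $L^2(B_R)$. By (\ref{close}), the corresponding solutions $(u^{(0)},v^{(0)})$ and $(u^{(1)},v^{(1)})$ from Lemma \ref{L73} satisfy $v^{(0)}(x_1,t_1)\neq v^{(1)}(x_1,t_1)$ at some point of $\Om\times(0,\infty)$. Let $\xi$ be any number strictly between these two values.

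Denote the two sequences of approximating data by $Z_j^{(0)}$ and $Z_j^{(1)}$. By Theorem \ref{T4} i), for each $\tau\in[0,1]$ the bounded data $(1-\tau)Z_j^{(0)}+\tau Z_j^{(1)}$ determine a unique solution. By Lemma \ref{L72}, the value of its second component at $(x_1,t_1)$ depends continuously on $\tau$. For large $j$ this value therefore equals $\xi$ for some $\tau=\tau_j$.

The data belonging to $\tau_j$ converge weakly-$\star$ to $(u_0,1)$. So Lemma \ref{L72} provides a solution with data $(u_0,1)$ and $v(x_1,t_1)=\xi$. Different $\xi$ give different solutions, and all are smooth for $t>0$ by Theorem \ref{T1}.
\end{proof}

\end{document}
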